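\documentclass[a4paper,12pt]{article}
\title{A short proof that low analytic rank implies low partition rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsthm, amssymb, a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\e{\epsilon}
\def\E{\mathbb{E}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tower}{tower}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\arank}{arank}
\DeclareMathOperator{\prank}{prank}

\begin{document}

\maketitle

\begin{abstract}
The analytic rank of a tensor over a finite field measures how evenly its values are distributed, while the partition rank counts the products of lower order tensors needed to express it. We give a short, self-contained proof that an order $d$ tensor of analytic rank at most $r$ has partition rank at most $(dr+d^4)^{d^2}$, over every finite field. This implies Janzer's tower-type bound, together with its consequences for biased polynomials. Stronger bounds are known, and our contribution is the simplicity of the argument. A tensor of low analytic rank has few restrictions of a given size, so over a small extension field these restrictions satisfy a polynomial equation. One Taylor coefficient of that equation is the required decomposition.
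\end{abstract}

\section{Introduction}

\subsection{Biased polynomials}

Let $\F$ be a finite field. A random polynomial on $\F^n$ takes all values about equally often, and a basic principle of higher order Fourier analysis is that a polynomial which fails to do so is built from a few polynomials of smaller degree. The following two definitions quantify this.

\begin{definition}
Given a nontrivial additive character $\chi$ of $\F$, the \emph{bias} of $P:\F^n\to\F$ is $\bias_\chi(P)=\E_{x\in\F^n}\,\chi(P(x))$, where $\E$ denotes the uniform average.
\end{definition}

\begin{definition}
If $P:\F^n\to\F$ is a polynomial of degree $d\geq 2$, then $\rank(P)$ is the least $k$ for which $P$ is a function of $k$ polynomials of degree less than $d$.
\end{definition}

Green and Tao \cite{GT} showed that large bias forces bounded rank over prime fields of order greater than $d$. Kaufman and Lovett \cite{KL} removed the condition on the order, and Bhowmick and Lovett \cite{BL} obtained a bound which is uniform in the field. These bounds are of Ackermann type. Janzer \cite{J1} reduced them to tower type, and the later improvements are described in the next subsection.

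We state our bound in terms of the Gowers norm of a function $f:\F^n\to\C$, which is given by
$$\|f\|_{U^d}^{2^d}=\E_{x,y_1,\dots,y_d\in\F^n}\prod_{S\subset[d]}\mathcal C^{d-|S|}f\Big(x+\sum_{i\in S}y_i\Big),$$
with $\mathcal C$ denoting complex conjugation. Since $|\bias_\chi(P)|=\|\chi\circ P\|_{U^1}\leq\|\chi\circ P\|_{U^d}$, the next two theorems apply in particular when $|\bias_\chi(P)|\geq\e$.

\begin{theorem}\label{polyrank}
Let $P:\F^n\to\F$ be a polynomial of degree $d$, where $2\leq d<\mathrm{char}(\F)$, and let $\chi$ be a nontrivial additive character. If $\|\chi\circ P\|_{U^d}\geq\e>0$, then
$$\rank(P)\leq R:=2\big(d\,2^d\log_{|\F|}(1/\e)+d^4\big)^{d^2}+1.$$
\end{theorem}

\begin{theorem}\label{inverse}
Under the same assumptions, some polynomial $Q$ of degree less than $d$ satisfies $|\E_{x\in\F^n}\,\chi(P(x)-Q(x))|\geq|\F|^{-R}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{inverse}]
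Use Theorem \ref{polyrank} to write $P=g(Q_1,\dots,Q_k)$ with $k\leq R$ and $\deg Q_i<d$. Fourier expansion of $\chi\circ g$ on $\F^k$ gives $\chi(P)=\sum_{\alpha\in\F^k}c_\alpha\chi(\sum_i\alpha_iQ_i)$ with $|c_\alpha|\leq1$. Hence $1=\E|\chi(P)|^2\leq\sum_\alpha|\E\,\chi(P-\sum_i\alpha_iQ_i)|$, and one of the $|\F|^k$ summands is at least $|\F|^{-k}$.
\end{proof}

\subsection{Two notions of rank for tensors}

By an order $d$ \emph{tensor} over a field $\F$ we mean a multilinear map $T:V_1\times\dots\times V_d\to\F$, where the $V_i$ are finite dimensional vector spaces over $\F$. The first notion of rank is due to Gowers and Wolf \cite{GW}.

\begin{definition}
For a tensor $T$ over a finite field $\F$, put $\bias(T)=\E_{v^1,\dots,v^d}\,\chi(T(v^1,\dots,v^d))$, where $\chi$ is a nontrivial additive character. The \emph{analytic rank} of $T$ is $\arank(T)=-\log_{|\F|}\bias(T)$.
\end{definition}

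\begin{remark}
Averaging over $v^d$ first, we find that
\begin{equation}\label{biasprob}
\bias(T)=\P_{v^1,\dots,v^{d-1}}\big[\,T(v^1,\dots,v^{d-1},\cdot)\equiv0\,\big].
\end{equation}
So the choice of $\chi$ is irrelevant, and for $d=2$ the analytic rank is the usual matrix rank. A nonzero linear form has bias $0$, so the case $d=1$ of our problem is trivial and we take $d\geq2$.
\end{remark}

The second notion is due to Naslund \cite{N}.

\begin{definition}
The \emph{partition rank} $\prank(T)$ is the least number of terms in an expression for $T$ as a sum of products $A(v^i:i\in I)\,B(v^i:i\notin I)$. Here $A$ and $B$ are tensors, and $I$ is a non-empty proper subset of $[d]$ which may vary from term to term.
\end{definition}

One always has $\arank(T)\leq\prank(T)$; see Lovett \cite{L}. For the converse, Janzer \cite[Theorem 1.10]{J1} proved that $\arank(T)\leq r$ implies
\begin{equation}\label{towerbound}
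\prank(T)\leq2^{d-1}\tower_{8|\F|}\big((d+3)^{d+3}+1,r\big),
\end{equation}
where $\tower_a(0,x)=x$ and $\tower_a(h+1,x)=a^{\tower_a(h,x)}$. Soon afterwards Janzer \cite{J2} and Mili\'cevi\'c \cite{M} independently found polynomial bounds, by intricate inductions using tools from additive combinatorics. Cohen and Moshkovitz \cite{CM} used algebraic geometry to get a linear bound over large fields. Moshkovitz and Zhu \cite{MZ} developed a theory of local rank, which gives $O_d(r\log r)$ over all finite fields. Recently Chen and Ye \cite{CY} proved the optimal bound $O_d(r)$, building on a theorem of Mili\'cevi\'c on dense multilinear varieties and on the differential Schur complement of Moshkovitz and Zhu.

Our bound is weaker than those of \cite{MZ,CY}, but its proof takes about two pages and needs only linear algebra and elementary facts about polynomials and finite fields.

\begin{theorem}\label{main}
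Let $T$ be a tensor of order $d\geq2$ over a finite field, and suppose that $\arank(T)\leq r$. Then
$$\prank(T)\leq(dr+d^4)^{d^2}.$$
\end{theorem}

This implies (\ref{towerbound}) for all $d\geq 2$, $r\geq0$ and $\F$. Indeed, with $y=r+d$ we have
$$(dr+d^4)^{d^2}\leq y^{4y^2}\leq16^{y^3}\leq\tower_{16}(2,r+d)\leq\tower_{8|\F|}(d+2,r),$$
the last step because $8|\F|\geq16$ and $16^x\geq x+1$ for $x\geq0$. In the same way, Theorems \ref{polyrank} and \ref{inverse} imply the corresponding results of \cite{J1}.

One half of the proof (Lemma \ref{mainlemma}) is an elementary form of an argument of Draisma \cite{D}, who obtains structure by differentiating an equation of minimal degree. That argument was applied to strength and partition rank in \cite{BDE,DK}. The closest work to ours is that of Bik, Draisma, Lampert and Ziegler \cite{BDLZ}, who use it to bound the partition rank by a polynomial in the \emph{border} partition rank, passing to a small extension when the field is finite. Also, Blatter, Draisma and Rupniewski \cite{BDR} observed that their adaptation of Draisma's method to finite fields bounds the partition rank by some function of the analytic rank. What we add is that the equation can be obtained directly from the analytic rank, by a simple count (Lemma \ref{count}) followed by interpolation. No preliminary structure theorem is then required.

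Theorem \ref{polyrank} follows from Theorem \ref{main} by the standard polarization argument, as in \cite{GW,J1}. Since $P$ has degree $d$, the expression
$$T(y_1,\dots,y_d)=\sum_{S\subset[d]}(-1)^{d-|S|}P\Big(x+\sum_{i\in S}y_i\Big)$$
is independent of $x$ and multilinear in $y_1,\dots,y_d$, and $W(x)=P(x)-T(x,\dots,x)/d!$ has degree less than $d$. Comparing definitions gives $\bias(T)=\|\chi\circ P\|_{U^d}^{2^d}$, so $\arank(T)\leq2^d\log_{|\F|}(1/\e)$. On the diagonal, each term in a decomposition of $T$ becomes a product of two polynomials of degree less than $d$. These polynomials and $W$ determine $P$, whence $\rank(P)\leq2\prank(T)+1\leq R$.

\section{The proof of Theorem \ref{main}}

\subsection{Notation}

We write $q=|\F|$ and fix bases of the $V_i$. If $\K$ is an extension of $\F$, then $T_\K$ denotes the tensor over $\K$ with the same coefficients as $T$.

Let $T$ be an order $d$ tensor over any field. Suppose that $u$ is a choice of vectors $u^i_1,\dots,u^i_n\in V_i$ for each $i\in[d]$, not necessarily linearly independent. We write $T[u]$ for the array with entries
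$$T[u]_j=T(u^1_{j_1},\dots,u^d_{j_d})\qquad(j\in[n]^d).$$
We call these arrays the \emph{$n$-restrictions} of $T$, and denote the set of all of them by $X_n(T)$. Viewed as a tensor, $T[u]$ is obtained by composing $T$ with a linear map in each argument: in the $i$th argument, this map sends the standard basis to $u^i_1,\dots,u^i_n$.

\subsection{Two lemmas and the deduction of the theorem}

The first lemma says that a tensor of low analytic rank has few restrictions. For comparison, there are $q^{m^d}$ arrays indexed by $[m]^d$.

\begin{lemma}\label{count}
If $T$ is a tensor of order $d\geq2$ over $\F$ with $\arank(T)\leq r$, then $|X_m(T)|\leq q^{d(r+d)m^{d-1}}$ for every $m\geq1$.
\end{lemma}

The second says that, over a field which is not too small, a tensor with few restrictions has low partition rank.

\begin{lemma}\label{mainlemma}
Let $T$ be a tensor of order $d\geq2$ over a finite field $\K$, and let $b,n$ be positive integers with $bn^{d-1}\leq|\K|$. If $|X_n(T)|<b^{n^d}$, then $\prank(T)\leq(2n)^{d-1}$.
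\end{lemma}

Assuming these, we only have to pass to an extension field and back.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\ell=\lfloor dr\rfloor+d^4$ and $n=\ell^d$. As $\ell\geq d^4\geq16$, we have $d^2\log_2\ell\leq\sqrt\ell\cdot\sqrt\ell=\ell$, that is, $\ell^{d^2}\leq2^\ell$. Since also $\ell>d(r+d)$, we get
\begin{equation}\label{params}
n^{d-1}\leq2^{\ell-1}\qquad\text{and}\qquad n>d(r+d)\ell^{d-1}.
\end{equation}
Let $\K$ be the extension of $\F$ of degree $\ell$, and let $\omega_1=1,\omega_2,\dots,\omega_\ell$ be a basis of $\K$ over $\F$. By (\ref{params}), $qn^{d-1}\leq q^\ell=|\K|$.

Given vectors $u^i_j$ over $\K$, write $u^i_j=\sum_s\omega_su^i_{j,s}$ with $u^i_{j,s}\in V_i$. Then
$$T_\K[u]_j=\sum_{s\in[\ell]^d}\omega_{s_1}\cdots\omega_{s_d}\,T(u^1_{j_1,s_1},\dots,u^d_{j_d,s_d}),$$
so $T_\K[u]$ is determined by an $\ell n$-restriction of $T$. By Lemma \ref{count} and (\ref{params}),
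$$|X_n(T_\K)|\leq|X_{\ell n}(T)|\leq q^{d(r+d)(\ell n)^{d-1}}<q^{n^d}.$$
Lemma \ref{mainlemma} with $b=q$ now expresses $T_\K$ as a sum of at most $(2n)^{d-1}$ products $A_kB_k$ of tensors over $\K$.

Restrict this identity to arguments in $V_1\times\dots\times V_d$, and write $A_k=\sum_s\omega_sA_{k,s}$, where the $A_{k,s}$ are tensors over $\F$. Applying the $\F$-linear map $\pi:\K\to\F$ which extracts the coefficient of $\omega_1$, we obtain $T=\sum_{k,s}A_{k,s}\,\pi(\omega_sB_k)$. Therefore
\begin{equation}\label{final}
\prank(T)\leq\ell(2n)^{d-1}.
\end{equation}
The right hand side equals $2^{d-1}\ell^{d^2-d+1}$, which is at most $\ell^{d^2}\leq(dr+d^4)^{d^2}$.
\end{proof}

\begin{remark}
The bound (\ref{final}) holds for any positive integers $\ell,n$ satisfying (\ref{params}). For $r\geq2$ we may take $\ell=\lceil C_d\log r\rceil$, with $C_d$ sufficiently large, and $n=\lfloor d(r+d)\ell^{d-1}\rfloor+1$. This gives the better estimate $\prank(T)=O_d\big(r^{d-1}(\log r)^{d^2-2d+2}\big)$.
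\end{remark}

\subsection{Counting restrictions}

\begin{proof}[Proof of Lemma \ref{count}]
We start with the known fact (see \cite{L,BDR}) that restricting cannot increase the analytic rank. Composing $T$ with a linear map in the last argument can only enlarge the event in (\ref{biasprob}), so it cannot decrease the bias. By symmetry the same is true in every argument. Thus all members of $X_m(T)$ have analytic rank at most $r$.

Fix $m$, and let $N_d(r)$ be the number of tensors $(\F^m)^d\to\F$ of analytic rank at most $r$. It suffices to show that $\log_qN_d(r)\leq d(r+d)m^{d-1}$ for all real $r\geq0$, which we do by induction on $d$. An $m\times m$ matrix of rank at most $r$ is the product of an $m\times\lfloor r\rfloor$ matrix and an $\lfloor r\rfloor\times m$ matrix, so $\log_qN_2(r)\leq2rm$.

Now let $d\geq3$, and let $S$ be one of the tensors counted by $N_d(r)$. Write $S_x=S(x,\cdot,\dots,\cdot)$ and $G=\{x\in\F^m:\arank(S_x)\leq r+1\}$. Then
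$$q^{-r}\leq\bias(S)=\E_x\bias(S_x)\leq q^{-m}|G|+q^{-r-1},$$
so $|G|\geq q^{m-r-1}$, and $G$ spans a subspace of codimension at most $r+1$. Hence $\F^m$ has a basis $x_1,\dots,x_m$ with $x_i\in G$ for all $i>r+1$.

The tensor $S$ is determined by this basis and the slices $S_{x_1},\dots,S_{x_m}$. There are at most $q^{m^2}$ choices for the basis, at most $q^{m^{d-1}}$ for each slice with $i\leq r+1$, and at most $N_{d-1}(r+1)$ for each other slice. Using $m^2\leq m^{d-1}$ and the induction hypothesis, we conclude that
\begin{align*}
\log_qN_d(r)&\leq m^2+(r+1)m^{d-1}+m\log_qN_{d-1}(r+1)\\
&\leq\big(r+2+(d-1)(r+d)\big)m^{d-1}\leq d(r+d)m^{d-1}.\qedhere
\end{align*}
\end{proof}

\subsection{Finishing the proof: from few restrictions to a decomposition}

\begin{proof}[Proof of Lemma \ref{mainlemma}]
Consider the polynomials over $\K$ in the variables $z_j$, $j\in[n]^d$, which have degree less than $b$ in each variable. They form a space of dimension $b^{n^d}>|X_n(T)|$, so a nonzero one vanishes on $X_n(T)$. Among these choose $f$ of least total degree. It is not constant, because $X_n(T)$ is non-empty.

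If all the formal partial derivatives of $f$ were zero, then all its exponents would be divisible by $p=\mathrm{char}(\K)$. As every element of $\K$ is a $p$th power, $f$ would be the $p$th power of a polynomial, contradicting minimality. So $\partial_ef:=\partial f/\partial z_e$ is nonzero for some $e\in[n]^d$. By minimality again, there is a restriction $a=T[u]$ with $\partial_ef(a)\neq0$. We fix $e$ and $u$ from now on.

For $j\in[n]^d$ let $I(j)=\{i\in[d]:j_i=e_i\}$. For non-empty $I\subset I(j)$, let $T_{I,j}$ be the tensor on $\prod_{i\in I}V_i$ obtained from $T$ by setting the $i$th argument equal to $u^i_{j_i}$ for all $i\notin I$.

Take any $(v^1,\dots,v^d)\in V_1\times\dots\times V_d$. For $t\in\K^d$, modify $u$ by replacing $u^i_{e_i}$ with $u^i_{e_i}+t_iv^i$ for each $i\in[d]$. By multilinearity, the resulting restriction of $T$ is $a+w(t)$, where
$$w_j(t)=\sum_{\emptyset\neq I\subset I(j)}T_{I,j}(v^i:i\in I)\prod_{i\in I}t_i.$$
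Hence $f(a+w(t))=0$ for all $t\in\K^d$. The variable $t_i$ occurs only in the $n^{d-1}$ entries $w_j(t)$ with $j_i=e_i$, and there with degree at most one. So $f(a+w(t))$ has degree at most $(b-1)n^{d-1}<|\K|$ in each $t_i$, and it must be the zero polynomial.

We now compute its coefficient of $t_1\cdots t_d$. Write
$$f(a+z)=\sum_j\partial_jf(a)\,z_j+h(z),$$
where all monomials of $h$ have degree at least two, and substitute $z=w(t)$. Since $I(j)=[d]$ only for $j=e$, the linear part contributes exactly $\partial_ef(a)\,T(v^1,\dots,v^d)$. A monomial $z_{j^1}\cdots z_{j^s}$ contributes the sum of the products
\begin{equation}\label{products}
T_{I_1,j^1}(v^i:i\in I_1)\cdots T_{I_s,j^s}(v^i:i\in I_s)
\end{equation}
over all ordered partitions of $[d]$ into non-empty sets $I_1,\dots,I_s$ with $I_k\subset I(j^k)$ for each $k$. The total is zero, $\partial_ef(a)\neq0$, and $h$ does not depend on $v^1,\dots,v^d$. It follows that the tensor $T$ is a linear combination of products (\ref{products}) with $s\geq2$.

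In any such product, one of the sets $I_k$ does not contain $d$. So each product has a factor $T_{I,j}$ with $\emptyset\neq I\subset[d-1]$, and its other factors form a tensor in the remaining arguments. Choosing one such factor in each product and collecting terms, we get
$$T(v^1,\dots,v^d)=\sum_{\emptyset\neq I\subset[d-1]}\ \sum_{j:\,I\subset I(j)}T_{I,j}(v^i:i\in I)\,B_{I,j}(v^i:i\notin I)$$
for some tensors $B_{I,j}$. There are fewer than $2^{d-1}$ sets $I$, and for each of them there are $n^{d-|I|}\leq n^{d-1}$ indices $j$. Thus $\prank(T)\leq(2n)^{d-1}$.
\end{proof}

\end{document}
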